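\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dv}{\mathrm{div}\,}

\begin{document}

\title{\bf A Criterion for Gravity-Gauge-Higgs Unification\\ and a Higgs Doublet with Finite Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which extra space components of the metric have their mass protected from local operators by general coordinate invariance. On a closed analytic extra space, such a mode must be a coordinate transformation on the universal cover. Spheres, and all spaces with finite fundamental group, therefore have none. For non-negative Ricci curvature, the protected modes are exactly the radions of flat directions and the Wilson lines of isometries. A protected Higgs doublet then needs at least six extra dimensions, and this bound is sharp. We construct a smooth compactification of Einstein-Maxwell theory with isometry $SU(2)\times U(1)$ and exactly one protected doublet. Its one-loop Higgs potential, including the complete graviton loop, is finite. With one Dirac field the symmetry breaks to $U(1)$ and the Higgs mass-squared is positive and calculable. Neutral bulk fields stabilize the remaining moduli.
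\end{abstract}

\section{Introduction}

The hierarchy problem arises because no symmetry of the standard model forbids a Higgs mass term. Extra dimensions can supply such a symmetry. In Gauge-Higgs unification the Higgs field is a Wilson line phase, and its one-loop mass is a finite non-local effect \cite{Hosotani,HIL}. A doublet is obtained from $SU(3)$ by an orbifold projection \cite{KLY}.

Hasegawa, Lim and Maru \cite{HLM} proposed to use general coordinate invariance instead, taking the Higgs field from the metric. For gravity on $M^4\times S^1$ they showed that $g_{55}$ acquires a finite one-loop mass-squared, determined by the Casimir energy \cite{AC}. This scalar is neutral and breaks no gauge symmetry. Its mass-squared is negative in their prototype model, and is evaluated at a point with a tadpole. They asked whether the mechanism extends to non-Abelian isometries and their spontaneous breaking, whether the mass vanishes on $S^2$, what happens on $S^2\times S^1$, and what replaces the Wilson loop.

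Much has since been learned about neighbouring problems. The potential in Gauge-Higgs unification is finite at two loops, also in non-Abelian theories \cite{HSY} and with graviton exchange \cite{Nishikawa}, while at higher orders it can depend on bulk counterterms \cite{HSY}. In these works the Higgs field comes from a fundamental gauge field. Symmetry breaking by deformations of the internal metric has been developed by Baptista \cite{Baptista}, without a symmetry protecting the scalar mass. Finite Casimir potentials have been computed on flat manifolds \cite{DZ,BM}, whose continuous isometries are Abelian. We know of no general criterion for the mechanism of \cite{HLM}, and of no earlier realization of it with a doublet.

In this paper we give both. We first find all protected metric modes, taking into account local operators of every order, and answer the questions above. We then construct a model with one doublet and calculate its one-loop potential. At a stable minimum with $SU(2)\times U(1)\to U(1)$ we obtain
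\begin{equation}\label{main}
0.34<m_W\ell<0.38,\qquad 0.30\,g_2^2<m_H^2\ell^2<0.44\,g_2^2 ,
\end{equation}
where $\ell$ is a compactification length and $g_2$ the $SU(2)$ coupling. The model establishes the mechanism at weak coupling. It is not a realistic electroweak theory, for reasons given in the last section.

Our argument builds on known geometry. Metric deformations which are locally trivial were studied by Calabi and are classified by the cohomology of Killing fields (see \cite{Khavkine}). Scalar curvature invariants are known to determine locally homogeneous metrics locally \cite{PTV}. Here we need a different statement, about the second variation of integrated invariants, on spaces which need not be homogeneous.

\section{Higgs fields protected by general coordinate invariance}

We consider $M^4\times K$ with signature $(-,+,\dots,+)$, where $K$ is a closed connected manifold of dimension $d$ with metric $g$. We write $K=\tilde K/\Gamma$, with $\tilde K$ the universal cover and $\Gamma=\pi_1(K)$. A candidate Higgs field is a symmetric tensor $h$ on $K$. We take $g$ and $h$ real analytic. By elliptic regularity this holds, for example, for Einstein-Maxwell backgrounds and their Kaluza-Klein (K-K) modes.

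Short distance physics generates operators $\mathcal O$ which are scalar polynomials in the Riemann tensor and its covariant derivatives. Each adds to the 4D potential a multiple of $\mathrm{Vol}(K)\langle\mathcal O\rangle$, where
\begin{equation}
\langle\mathcal O\rangle_g=\frac1{\mathrm{Vol}(K,g)}\int_K\sqrt g\,\mathcal O .
\end{equation}
At a stationary point with zero vacuum energy, the variation of the overall volume factor does not affect masses, and neither does the Weyl rescaling to the Einstein frame. As in \cite{HLM}, the relevant quantity is thus the energy density. We call $h$ \emph{protected} if there is a smooth family $g_s=g+sh+O(s^2)$ such that
\begin{equation}\label{prot}
\frac{d^2}{ds^2}\langle\mathcal O\rangle_{g_s}\Big|_{s=0}=0\qquad\mbox{for every }\mathcal O .
\end{equation}
The $O(s^2)$ term is left free in order to allow any parametrization of the field. Operators containing other background fields can only impose further conditions.

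The general necessary condition is the following.

\medskip\noindent
{\bf (A)} \emph{If $h$ is protected, then $h=\Lie_Xg$ for a vector field $X$ on $\tilde K$. In particular, if $\pi_1(K)$ is finite, every protected mode is a coordinate transformation of $K$.}
\medskip

To prove this, we first turn (\ref{prot}) into a pointwise condition. Let $\mathcal F$ be the bundle of $g$-orthonormal frames. For $e\in\mathcal F$, the frame $(g^{-1}g_s)^{-1/2}e$ is orthonormal for $g_s$. Fix $j\ge0$, and let $J_s(e)$ be the list of components in this frame of
\[
\mathrm{Riem},\ \nabla\mathrm{Riem},\ \dots,\ \nabla^j\mathrm{Riem}
\]
for the metric $g_s$. Let $w_s\,d\mu$ be the normalized volume measure of $g_s$ times the Haar measure on frames, with $w_0=1$. By Weyl's theorem on orthogonal invariants, the $O(d)$ average of any polynomial $\Phi(J_s)$ is one of the operators $\mathcal O$. Hence (\ref{prot}) reads
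\begin{equation}\label{second}
\int_{\mathcal F}d\mu\,\Big[D^2\Phi(\dot J,\dot J)+D\Phi\cdot(\ddot J+2\dot w\dot J)+\Phi\,\ddot w\Big]=0 .
\end{equation}
Dots denote $s$-derivatives at $s=0$, and $\Phi$ and its derivatives are evaluated at $J=J_0$. Polynomials are $C^2$-dense on a ball, so (\ref{second}) holds for all smooth $\Phi$. Take $\Phi=\phi^2$, where $\phi$ is any smooth function vanishing on the image $\Sigma=J(\mathcal F)$. Only the first term survives, and
\begin{equation}\label{square}
\int_{\mathcal F}d\mu\,(D\phi\cdot\dot J)^2=0 .
\end{equation}
Thus $D\phi\cdot\dot J=0$ everywhere.

Let $q$ be the maximal rank of $dJ$. By analyticity and $O(d)$ equivariance, this rank is attained on an open dense set. The image of a compact analytic manifold under an analytic map is subanalytic. Consequently $\Sigma$ is an embedded $q$-dimensional manifold outside a closed subset of dimension less than $q$ \cite{BMil}. The frames $e$ at which the rank is $q$ and $J(e)$ avoids this subset form an open set. It is dense, because every non-empty open set has a $q$-dimensional image. At such a frame we take for $\phi$ the local defining functions of $\Sigma$, multiplied by a cutoff, and conclude that
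\begin{equation}\label{tangent}
\dot J(e)=dJ_e(Z)\quad\mbox{for some } Z\in T_e\mathcal F .
\end{equation}
By Baire's theorem there is one frame $e_0$ at which this holds for every $j$. The sets of solutions $Z$ are non-empty affine subspaces of a finite dimensional space, and they decrease with $j$. So a single $Z$ works for all $j$.

Next we displace the frame $e_0$ by $-sZ$. In the displaced frame, all covariant derivatives of the curvature of $g+sh$ are unchanged to first order in $s$. They determine the Taylor coefficients of the metric in normal coordinates based on that frame. The first order change of the metric in these coordinates therefore has vanishing Taylor series. It is analytic and has the form $h-\Lie_Xg$, where $X$ describes the change of coordinates. Hence $h=\Lie_Xg$ near the base point of $e_0$.

Finally we continue $X$, following Nomizu's argument for Killing fields \cite{Nomizu}. The equation $\Lie_Xg=h$ is equivalent to the closed linear system
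\begin{equation}
\nabla_aX_b=\tfrac12h_{ab}+\Omega_{ab},\qquad
\nabla_a\Omega_{bc}=R_{cbad}X^d+\tfrac12(\nabla_bh_{ac}-\nabla_ch_{ab}),
\end{equation}
with $\Omega$ antisymmetric. Given a solution near the centre of a normal ball, radial integration produces an analytic pair $(X,\Omega)$ on the whole ball. It solves the full system there, since it does so near the centre. Thus $X$ continues along every path, and is single valued on $\tilde K$. If $\Gamma$ is finite, the average of $X$ over $\Gamma$ is a solution on $K$. This proves (A).

The result identifies the counterpart of the Wilson loop. For $\gamma\in\Gamma$, the difference $u(\gamma)=\gamma_*X-X$ is a Killing field of $\tilde K$, and $u(\gamma\gamma')=u(\gamma)+\gamma_*u(\gamma')$. The mode $h$ is a coordinate transformation of $K$ exactly when the class of $u$ in $H^1(\Gamma,\mathfrak{isom}\,\tilde K)$ vanishes. A protected Higgs field thus changes only the isometries by which points of $\tilde K$ are identified. These isometries are the Wilson loops. On $S^1$ the isometry is the translation by the circumference, which the holonomy of the Christoffel connection does not see.

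It also follows that no metric mode on $S^2$ is protected. We can see the divergence directly. The heat trace of a scalar on a surface with Gauss curvature $\mathcal K$ is $(4\pi t)^{-1}\int(1+t\mathcal K/3+t^2\mathcal K^2/15+\cdots)$. With a proper time cutoff $t>\Lambda_{\rm UV}^{-2}$, a real 6D scalar induces
\begin{equation}
V\supset-\frac{\Lambda_{\rm UV}^2}{30(4\pi)^3}\int\sqrt g\,\mathcal K^2 .
\end{equation}
Multiply the unit sphere metric by $e^{2sY_l}$, with $Y_l$ a spherical harmonic, and rescale to keep the area fixed. The Gauss-Bonnet theorem fixes $\langle\mathcal K\rangle=1$, so
\[
\langle\mathcal K^2\rangle=1+s^2(l-1)^2(l+2)^2\langle Y_l^2\rangle+O(s^3).
\]
Every shape mode, $l\ge2$, receives a quadratically divergent mass-squared.

We now obtain a necessary and sufficient condition, assuming $\mathrm{Ric}\ge0$ on $K$. For $M^4\times K$ in Einstein gravity, this is precisely the null energy condition. The Cheeger-Gromoll theorem \cite{CG} then says that $\tilde K=\R^k\times N$, with $N$ compact and simply connected. Isometries act separately on the two factors, and a finite index subgroup $\Gamma'\subset\Gamma$ acts on $\R^k$ by translations. We use coordinates $(y^i,z^m)$, and write $\mathfrak n$ for the algebra of Killing fields of $N$.

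\medskip\noindent
{\bf (B)} \emph{If $\mathrm{Ric}\ge0$, the protected modes, up to coordinate transformations of $K$, are exactly the $\Gamma$-invariant tensors}
\begin{equation}\label{modes}
h=c_{ij}\,dy^idy^j+2A_{im}(z)\,dy^idz^m,\qquad c_{ij}\ \mbox{constant},\quad A_i\in\mathfrak n .
\end{equation}
\emph{For these modes the first derivative of every $\langle\mathcal O\rangle$ also vanishes.}
\medskip

Let $h=\Lie_Xg$ be protected. By a coordinate transformation of $K$ we make it divergence free. The fields $\partial_i$ are Killing on the closed manifold $K'=\tilde K/\Gamma'$. Each $u(\gamma)$ is at most linear in $y$, so $\partial_i\partial_jX$ is a vector field on $K'$. The tensor $\partial_i\partial_jh$ is then both divergence free and a Lie derivative of $g$ on $K'$, and so it vanishes. Integration by parts gives $\partial_ih=0$.

Hence $\partial_iX$ is Killing. Its rotational part $\Omega_{ijl}\,y^l\partial_j$ is antisymmetric in $j,l$. It is symmetric in $i,l$ because partial derivatives commute, and therefore it is zero. We get $X=y^i(b_{ij}\partial_j+A_i)+X_0$ with $X_0$ independent of $y$, so that $h$ is (\ref{modes}) plus $\Lie_{X_0}g$. Since (\ref{modes}) is divergence free, so is $\Lie_{X_0}g$, and integration by parts on $N$ shows that it vanishes.

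Conversely, given (\ref{modes}), consider the $\Gamma$-invariant metrics
\begin{equation}\label{family}
g_s=(\delta_{ij}+sc_{ij})dy^idy^j+g_{mn}(dz^m+sA_i^mdy^i)(dz^n+sA_j^ndy^j).
\end{equation}
Their volume forms are constant multiples of the original one. The scalars $\mathcal O(g_s)$ are independent of $y$, so we may evaluate them at $y=0$. A linear change of $y$ removes $c_{ij}$. The change $z\to\exp(sy^iA_i)z$ replaces $sA_idy^i$, up to sign, by
\begin{equation}
\tfrac12s^2\sum_{i<j}[A_i,A_j]\,(y^idy^j-y^jdy^i)+O(s^3).
\end{equation}
At order $s^2$ these terms enter $\mathcal O$ linearly. Each is odd under a reflection $y^i\to-y^i$, which is an isometry of $\tilde K$ fixing the points with $y=0$. So they do not contribute, and $\mathcal O(g_s)=\mathcal O(g)+O(s^3)$. This proves (B). If the $A_i$ commute, $g_s$ is locally isometric to $g$ and the protection is exact in $s$.

The isometry algebra of $K$ is $(\R^k)^\Gamma\oplus\mathfrak n^\Gamma$, where the superscript denotes invariants. The radions $c_{ij}$ are neutral, and $\mathfrak n^\Gamma$ acts on the Wilson lines $A_i$ by commutators. For example, $S^2\times S^1$ has one protected singlet and one protected triplet. The triplet breaks $SU(2)\times U(1)$ only to $U(1)\times U(1)$. A doublet needs a larger space.

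\medskip\noindent
{\bf (C)} \emph{Suppose that $\mathrm{Ric}\ge0$ and that the isometry algebra of $K$ has an $\mathfrak{su}(2)$ factor with a protected doublet. Then $d\ge6$, and $d=6$ occurs.}
\medskip

By (B), $k\ge1$ and $\mathfrak n$ contains a doublet. A sum of $\mathfrak{su}(2)$ and $\mathfrak u(1)$ algebras contains only integer spins of any $\mathfrak{su}(2)$ subalgebra. So $\mathfrak n$ has a simple factor of dimension at least 8. The bound $\dim\mathfrak n\le\frac12\dim N(\dim N+1)$ gives $\dim N\ge4$.

It remains to exclude $\dim N=4$, $k=1$. The simple factor is then $\mathfrak{su}(3)$ or $\mathfrak{so}(5)$. Their proper subalgebras have codimension at least 4, with equality only for $\mathfrak u(2)$ and $\mathfrak{so}(4)$. Hence $N$ is $\CP^2$ or $S^4$ with its standard metric. If no element of $\Gamma$ reverses $y$, the Wilson lines lie in $\mathfrak n^\Gamma$, which contains no doublet of its own $\mathfrak{su}(2)$ factor. An element which reverses $y$ fixes a point of $\R$. It therefore generates a finite group of even order acting freely on $N$, and this order must divide the Euler number. This excludes $\CP^2$, whose Euler number is 3. On $S^4$ the element must act as the antipodal map, which commutes with $\mathfrak n$, and invariance of $A\,dy$ forces $A=0$. An example with $d=6$ appears in the next section.

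\section{A model with a Higgs doublet}

We take 11D Einstein-Maxwell theory with one massless charged Dirac field,
\begin{equation}
S=\int d^{11}x\sqrt{-g}\left[\frac1{16\pi G_{11}}\Big(R-2\Lambda-\frac14F_{MN}F^{MN}\Big)-\bar\Psi\Gamma^MD_M\Psi\right].
\end{equation}
The Einstein equation is
\begin{equation}\label{einstein}
R_{MN}=\tfrac12F_{MP}F_N{}^P+\tfrac19g_{MN}\big(2\Lambda-\tfrac14F_{PQ}F^{PQ}\big).
\end{equation}
It is solved, together with the Maxwell equation, by $M^4\times\R^3\times\CP^2$ with
\begin{equation}
R_{mn}=\Lambda g_{mn},\qquad F=\sqrt{2\Lambda}\,\omega,\qquad \Lambda\equiv6/r^2 ,
\end{equation}
where $\omega$ is the K\"ahler form. This is a monopole compactification of the type found in \cite{RSS,Watamura}.

For $\Gamma$ we take the Hantzsche-Wendt group, generated by
\begin{equation}
\begin{aligned}
\alpha&:\ (y^1,y^2,y^3,z)\to(y^1+\ell_1,\,-y^2+\ell_2,\,-y^3,\,Wz),\\
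\beta&:\ (y^1,y^2,y^3,z)\to(-y^1,\,y^2+\ell_2,\,-y^3+\ell_3,\,Pz).
\end{aligned}
\end{equation}
Here $P=\mathrm{diag}(-1,-1,1)$ and $W=e^{i\theta\lambda_6}$ belong to $SU(3)$, and $\lambda_6$ is the Gell-Mann matrix. The defining relations $\alpha\beta^2\alpha^{-1}=\beta^{-2}$ and $\beta\alpha^2\beta^{-1}=\alpha^{-2}$ hold because $P^2=1$ and $PWP=W^{-1}$.

On $\R^3$ the group consists of the lattice translations by $(2n_1\ell_1,2n_2\ell_2,2n_3\ell_3)$ and three cosets of screw motions, with rotation by $\pi$ about the three axes. It acts freely, and $\R^3/\Gamma$ has volume $2\ell_1\ell_2\ell_3$. Thus $K=(\R^3\times\CP^2)/\Gamma$ is smooth. Twisting by an isometry is the idea of Scherk and Schwarz \cite{SS}, and $P$ is the usual projection of $SU(3)$ Gauge-Higgs unification \cite{KLY}. Since there are no fixed points, there are no localized operators.

Let us apply (B) at $\theta=0$. No translation is $\Gamma$-invariant, so the isometry algebra is the commutant of $P$, namely $\mathfrak{su}(2)\oplus\mathfrak u(1)$. An invariant $c_{ij}$ is diagonal and gives the three radions $\ell_i$. Invariance under $\alpha$ removes $A_2$ and $A_3$. Invariance under $\beta$ requires
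\begin{equation}
PA_1P=-A_1,\qquad\mbox{that is,}\qquad A_1\propto\begin{pmatrix}0&H\\H^\dagger&0\end{pmatrix}.
\end{equation}
We obtain exactly one doublet $H$, and $\theta$ is its expectation value. The transformations $W$ and $P$ preserve the flux. All values of $\theta$ therefore give locally identical backgrounds, and no local operator built from $g$ and $F$ depends on $\theta$. In the coordinates of (\ref{family}), $H$ is the component $g_{1m}$ of the metric. As for the K-K gauge bosons \cite{RSS}, the change of coordinates also induces an accompanying Maxwell component.

For the example promised in (C), replace $\R^3$ by $\R^2$ and use the Klein bottle group generated by $(y^1+\ell_1,y^2,z)$ and $(-y^1,y^2+\ell_2,Pz)$. The same calculation gives a doublet in $A_1$, together with a triplet and a singlet in $A_2$.

For the loop calculation we need the fluctuation operators on $M^7\times\CP^2$, and we must check that they have no tachyons or extra zero modes. Let $h_{MN}$ and $a_M$ be the fluctuations, and let $A,B$ be 7D indices. We use the Feynman gauge with gauge fixing functions
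\begin{equation}
C_N-F_N{}^Pa_P,\qquad \nabla^Ma_M,\qquad\mbox{where }C_N=\nabla^Mh_{MN}-\tfrac12\nabla_Nh^P{}_P .
\end{equation}
The linearized equations follow from (\ref{einstein}) and
\begin{align*}
\delta R_{MN}&=\tfrac12\Delta h_{MN}+\nabla_{(M}C_{N)},\\
\delta(\nabla^MF_{MN})&=-\Delta a_N-\nabla_N\nabla^Ma_M-C^PF_{PN}-F^{MP}\nabla_Mh_{PN},
\end{align*}
where $\Delta$ is the Lichnerowicz or Hodge Laplacian. From now on $\Delta$ refers to $\CP^2$, and $\tau=g^{mn}h_{mn}$. The fields separate into three sectors. The tensor $h_{AB}+\frac15\eta_{AB}\tau$ has the scalar Laplacian $\Delta_0$ as its mass-squared operator. The vectors $(V_m,a)=(h_{Am},a_A)$ have
\begin{equation}
\mathcal V\begin{pmatrix}V_m\\a\end{pmatrix}=\begin{pmatrix}\Delta V_m+F_m{}^n\nabla_na\\ \Delta a+F^{mn}\nabla_mV_n\end{pmatrix}.
\end{equation}
The scalars $(h_{mn},a_n)$ have the operator $\mathcal S$ with components
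\begin{equation}
\begin{aligned}
\mathcal S_{mn}&=\Delta h_{mn}+F_m{}^pF_n{}^qh_{pq}+F_m{}^p\nabla_pa_n+F_n{}^p\nabla_pa_m\\
&\qquad+\tfrac29g_{mn}(F^{pq}\nabla_pa_q-\Lambda\tau),\\
\mathcal S_n&=(\Delta+2\Lambda)a_n+F^{mp}\nabla_mh_{pn}.
\end{aligned}
\end{equation}
The gauge transformations are $\delta h_{MN}=2\nabla_{(M}\xi_{N)}$ and $\delta a_N=\xi^MF_{MN}+\nabla_N\epsilon$. Varying the gauge fixing functions, we find the ghost operators $\Delta_0$ for $\xi_A$ and $\mathcal V$ for $(\xi_m,\epsilon)$.

The quadratic form of $\mathcal V$ is
\begin{equation}
\int\Big[V\cdot(\Delta-2\Lambda)V+|\nabla_na+V^mF_{mn}|^2\Big].
\end{equation}
On a K\"ahler-Einstein manifold the first term is non-negative and vanishes exactly for holomorphic vector fields \cite{Besse}. The second term then requires $V$ to preserve $\omega$ as well, so $V$ is Killing and $a$ is its moment map up to a constant. The zero modes are an $SU(3)$ octet and a singlet.

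The operator $\mathcal S$ is symmetric for the positive norm $\int(|h|^2+\tau^2/5+2|a|^2)$, where all indices are fully contracted. Write $h=h_++h_-$ for the parts even and odd under the complex structure, and define the two-form $\psi^{pn}=h_+^{mn}F_m{}^p$. The quadratic form is
\begin{align}
Q&=\int\Big[h\cdot\Delta h+2\Lambda(|h_+|^2-|h_-|^2)+\tfrac15|\nabla\tau|^2\nonumber\\
&\qquad\quad+2a\cdot(\Delta+2\Lambda)a+4h^{mn}F_m{}^p\nabla_pa_n\Big]\nonumber\\
&=\int\Big[h_+\cdot\Delta h_++\big\{h_-\cdot(\Delta-2\Lambda)h_--2|\dv h_-|^2\big\}+\tfrac15|\nabla\tau|^2\nonumber\\
&\qquad\quad+|da+\psi|^2+2(\dv a)^2+2|(\dv h_-)_m-F_m{}^na_n|^2\Big].
\end{align}
We use two standard identities for K\"ahler-Einstein metrics \cite{Koiso,Besse}. On $h_+$, the operator $\Delta$ is the Hodge Laplacian of $\psi$. On $h_-$, regarded as a $(0,1)$-form with values in $T^{1,0}$, we have $\Delta-2\Lambda=2(\bar\partial^*\bar\partial+\bar\partial\bar\partial^*)$. The integral of the curly bracket is then a positive multiple of $\|\bar\partial h_-\|^2$, and so $Q\ge0$.

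If $Q=0$, then $\psi$ is both harmonic and exact, hence zero. Next $a$ is harmonic, hence zero. Finally $h_-$ is a harmonic element of $H^1(\CP^2,T^{1,0})=0$. Thus $\mathcal S>0$. The massless 7D bosons are just the graviton, the $SU(3)$ gauge bosons and a neutral photon.

We choose the charge of $\Psi$ so that on $\CP^2$ it is a spin$^c$ spinor with values in $\Lambda^{0,*}\otimes L^4$, where $L$ is the hyperplane bundle. The internal Dirac operator is $\sqrt2(\bar\partial+\bar\partial^*)$, and its kernel consists of the quartic homogeneous polynomials. This gives one massless 7D Dirac field in the 15-dimensional symmetric representation of $SU(3)$. On the 7D spinor index we let $\alpha$ and $\beta$ act by $i\gamma^2\gamma^3$ and $i\gamma^3\gamma^1$, where $\gamma^i$ points along $y^i$. Both square to $1$, so the relations of $\Gamma$ hold. Their product squares to $-1$, so a lattice translation acts with the sign $(-1)^{n_3}$.

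The gauge coupling follows from the usual K-K reduction \cite{Weinberg,RSS}. For a generator $T$ with $\mathrm{tr}\,T^2=\frac12$, the Killing field has mean square $r^2(\frac13-\frac1{12})\mathrm{tr}\,T^2=r^2/8$. Its moment map has Laplace eigenvalue $2\Lambda$ and contributes equally through the Maxwell term. Hence, with $G_4$ the 4D Newton constant,
\begin{equation}\label{coupling}
g_2^2=\frac{64\pi G_4}{r^2}.
\end{equation}
In terms of the 7D gauge field, $W=\exp(i\ell_1A_1^6\lambda_6/2)$. The canonical Higgs field is therefore $2\theta/(g_2\ell_1)$, and for $0\le\theta\le\pi/2$ we have $m_W=\theta/\ell_1$ and $m_Z=2\theta/\ell_1$.

\section{Explicit calculation of the Higgs potential and mass}

We write the one-loop potential in proper time and sum over images $\gamma\in\Gamma$. The identity element gives all the ultraviolet divergences. They are local and independent of $\theta$. An element which reverses $y^1$ acts on $\CP^2$ by $W^mP=W^{m/2}PW^{-m/2}$, so its trace is also independent of $\theta$. There remain the translations with $n_1\ne0$ and the screw motions along $y^1$.

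Write $|n\ell|^2=\sum_in_i^2\ell_i^2$. Integrated over $\R^3/\Gamma$, the flat heat kernel for a translation gives
\[
2\ell_1\ell_2\ell_3(4\pi t)^{-3/2}e^{-|n\ell|^2/t}.
\]
For the screw motions with shift $m\ell_1$, $m$ odd, we integrate over the lattice cell and divide by four. In each transverse direction the sum over images and the Gaussian integral combine to 1, leaving
\[
\tfrac12\ell_1(4\pi t)^{-1/2}e^{-m^2\ell_1^2/4t}.
\]
The traces over 7D symmetric tensor, vector and spinor indices are $(28,7,8)$ for a translation and $(8,3,0)$ for a rotation by $\pi$. After subtracting the ghosts, the operators $(\Delta_0,\mathcal V,\mathcal S)$ have weights $(14,5,1)$ and $(2,1,1)$, respectively.

Let $Z_0,Z_V,Z_S,Z_F$ be the traces $\mathrm{Tr}\,(e^{i\varphi\lambda_6}e^{-t\mathcal M})$ on $\CP^2$, where $\mathcal M$ is $\Delta_0$, $\mathcal V$, $\mathcal S$ or the squared Dirac operator. The complete $\theta$-dependent one-loop potential is
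\begin{align}
V=&-\ell_1\ell_2\ell_3\sum_{n\in\Z^3,\,n_1\ne0}\int_0^\infty\frac{dt}{t}\,\frac{e^{-|n\ell|^2/t}}{(4\pi t)^{7/2}}\nonumber\\
&\qquad\qquad\times\Big[14Z_0+5Z_V+Z_S-8(-1)^{n_3}Z_F\Big]_{\varphi=2n_1\theta}\nonumber\\
&-\frac{\ell_1}4\sum_{m\ {\rm odd}}\int_0^\infty\frac{dt}{t}\,\frac{e^{-m^2\ell_1^2/4t}}{(4\pi t)^{5/2}}\Big[2Z_0+Z_V+Z_S\Big]_{\varphi=m\theta}.\label{full}
\end{align}
The traces are $O(t^{-2})$ at small $t$, where the exponentials suppress the integrands. They are bounded at large $t$, because the operators are non-negative, and the summed integrands fall as $t^{-3}$. Hence (\ref{full}) is finite, with all K-K modes included.

We now take $\ell_i\gg r$. The non-zero modes on $\CP^2$ have masses of order $1/r$ or larger, and their multiplicities and $\lambda_6$ charges grow only polynomially with the mass. Their contribution to (\ref{full}), and to its first two derivatives, is exponentially small in $\ell_i/r$. The charged zero modes have characters
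\begin{equation}
\begin{aligned}
\chi_8(\varphi)&=2+4\cos\varphi+2\cos2\varphi,\\
\chi_{15}(\varphi)&=3+4\cos\varphi+4\cos2\varphi+2\cos3\varphi+2\cos4\varphi .
\end{aligned}
\end{equation}
Performing the $t$ integrals, we find, up to terms independent of $\theta$,
\begin{align}
V=&-\frac{15\ell_1\ell_2\ell_3}{1024\pi^3}\sum_{n\in\Z^3,\,n_1\ne0}\frac{5\chi_8(2n_1\theta)-8(-1)^{n_3}\chi_{15}(2n_1\theta)}{|n\ell|^7}\nonumber\\
&-\frac3{8\pi^2\ell_1^4}\sum_{m=1,3,\dots}\frac{\chi_8(m\theta)}{m^5}.
\end{align}

We set $\ell_1=\ell_2=\ell_3=\ell$, and show at the end of this section that the radii can be stabilized arbitrarily close to such a point. Dropping a constant, $V=15\,v(\theta)/(512\pi^3\ell^4)$ with
\begin{align}
v(\theta)=&\sum_{n\ge1}16f_n(2\cos2n\theta+2\cos4n\theta+\cos6n\theta+\cos8n\theta)\nonumber\\
&-\sum_{n\ge1}10b_n(2\cos2n\theta+\cos4n\theta)-\frac{128\pi}5\sum_{m=1,3,\dots}\frac{2\cos m\theta+\cos2m\theta}{m^5}.\label{v}
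\end{align}
Here $b_n=\sum_{j,k\in\Z}(n^2+j^2+k^2)^{-7/2}$, and $f_n$ is the same sum with a factor $(-1)^k$. Poisson resummation gives
\begin{equation}
b_n=\frac{2\pi}{5n^5}\sum_{\nu\in\Z^2}E(2\pi n|\nu|),\qquad
f_n=\frac{2\pi}{5n^5}\sum_{\nu\in\Z\times(\Z+\frac12)}E(2\pi n|\nu|),
\end{equation}
where $E(x)=e^{-x}(1+x+x^2/3)$ is positive and decreasing. Summing over shells of equal $|\nu|$,
\begin{align*}
b_1&=\tfrac{2\pi}5(1+0.15270+0.02003+0.00092+0.00051+\cdots)=1.4755,\\
f_1&=\tfrac{2\pi}5(0.64229+0.08708+0.00646+0.00265+0.00066+0.00009+\cdots)\\
&=0.9290,
\end{align*}
with errors below $10^{-4}$. Evaluation at $n=2$ and monotonicity give $b_n<1.26/n^5$ and $f_n<0.1/n^5$ for $n\ge2$.

To locate the minimum, we compare $v$ with
\begin{equation}
p(\theta)=-161\cos\theta-80\cos2\theta+15(\cos4\theta+\cos6\theta+\cos8\theta).
\end{equation}
The terms $n=m=1$ of (\ref{v}) have the same form, with coefficients $-160.85$, $-80.21$, $14.97$, $14.86$ and $14.86$. Their difference from $p$ and its first two derivatives are bounded by $0.7$, $2.7$ and $16$. Bounding each sine and cosine by 1, the remaining terms and their first two derivatives are bounded by $2.9$, $16.5$ and $132$. Therefore
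\begin{equation}\label{err}
|v-p|<4,\qquad|v'-p'|<20,\qquad|v''-p''|<150 .
\end{equation}

The function $v$ is even and has period $2\pi$. For $0\le\theta<\pi/2$,
\[
v(\pi-\theta)-v(\theta)=\frac{512\pi}5\sum_{m=1,3,\dots}\frac{\cos m\theta}{m^5}>0,
\]
since $|\cos m\theta|\le m\cos\theta$ for odd $m$. It suffices to examine three intervals in $[0,\pi/2]$.

On $[\pi/6,\pi/2]$ the last term of $p$ equals $15\cos6\theta\,(1+2\cos2\theta)\ge-30$, so $p>-210$. Since $p(\pi/9)<-231$, (\ref{err}) excludes a global minimum in this interval.

On $(0,\pi/12]$ we use
\[
p'=161\sin\theta+160\sin2\theta-30(2\sin4\theta+3\sin6\theta+4\sin8\theta).
\]
The last bracket is concave and lies above its chord, so $p'\le(481-939)\theta$. Also $|v'-p'|\le150\,\theta$, because both derivatives vanish at the origin. Hence $v'<0$ here, and the symmetric point $\theta=0$ is unstable.

On $[\pi/12,\pi/6]$ we have $\cos4\theta\le\frac12$, $\cos6\theta\le0$ and $\cos8\theta\le-\frac12$. Thus
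\[
p''=161\cos\theta+320\cos2\theta-240\cos4\theta-540\cos6\theta-960\cos8\theta>650,
\]
and $v$ is strictly convex. Moreover $p'(0.34)<-33$ and $p'(0.38)>29$. Between these two points each term of $p''$ is monotonic, and the endpoint values give $1450<p''<1700$.

We conclude that $v$ has a unique global minimum $\theta_*$ in $[0,\pi]$, with
\begin{equation}
0.34<\theta_*<0.38,\qquad1300<v''(\theta_*)<1850 .
\end{equation}
At this point the only generator commuting with both $P$ and $W$ is $\mathrm{diag}(2,-1,-1)$, so the isometry $SU(2)\times U(1)$ is broken to $U(1)$. The Higgs mass-squared is
\begin{equation}\label{mass}
m_H^2=\frac{g_2^2\ell^2}4\,V''(\theta_*)=\frac{15\,g_2^2\,v''(\theta_*)}{2048\pi^3\ell^2}=\frac{15\,G_4\,v''(\theta_*)}{32\pi^2r^2\ell^2}>0 ,
\end{equation}
which gives (\ref{main}). The inequalities are strict, so they hold for the full potential (\ref{full}) once $\ell/r$ is large enough.

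It remains to stabilize the three radions. We use the Casimir energy of massive fields, as in \cite{PP}. Add neutral real scalars of mass $M$ which couple only to gravity. Their mass is technically natural, since a shift symmetry appears at $M=0$. A scalar invariant under $\Gamma$ contributes through the screw motions
\begin{equation}
-\sum_{i=1}^3U_M(\ell_i),\qquad U_M(\ell)=\frac3{8\pi^2\ell^4}\sum_{m=1,3,\dots}\frac{E(mM\ell)}{m^5}.
\end{equation}
A triple of scalars with signs $(+,-)$, $(-,+)$, $(-,-)$ under $(\alpha,\beta)$ contributes $+\sum_iU_M(\ell_i)$. For $\ell_i$ near $\ell$, the translations are suppressed relative to these terms by $e^{-M\ell}$ times a power of $M\ell$. The constant modes on $\CP^2$ do not feel $\theta$.

Take $N_1$ triples of mass $M$, $N_2$ invariant scalars of mass $2M$, and $N_3$ triples of mass $3M$. Let $N_j$ be the integer nearest to $\kappa_j/(\ell^4U_{jM}(\ell))$, with $(\kappa_1,\kappa_2,\kappa_3)=(1,2,1)$, and put $\ell_i=\ell+x_i/M$. As $M\ell\to\infty$ we have $U_{jM}(\ell_i)/U_{jM}(\ell)\to e^{-jx_i}$, while the massless contributions become independent of $x_i$. Hence
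\begin{equation}
\ell^4V_{\rm total}\ \longrightarrow\ \sum_{i=1}^3e^{-x_i}(1-e^{-x_i})^2+\frac{15}{512\pi^3}v(\theta)+2\ell^7\rho_7+\mbox{const},
\end{equation}
uniformly with two derivatives for bounded $x_i$. Here $\rho_7$ is the renormalized 7D vacuum energy density, which we can adjust through $\Lambda$.

The limit has a non-degenerate minimum at $x_i=0$, $\theta=\theta_*$. This minimum persists for large finite $M\ell$, and one tuning of $\rho_7$ sets its energy to zero. We fix such an $M\ell$, then take $\ell/r$ large, and finally take $g_2$ small. The kinetic coefficient of $\theta$ is smaller than those of the radions by a factor proportional to $(r/\ell)^2$, so mixing changes (\ref{mass}) only at that relative order. All other scalars are massive at tree level, and their shifts affect the potential at higher order in $g_2^2$. We thus have a Minkowski vacuum, perturbatively stable at one loop, in which the Higgs mass is (\ref{mass}).

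\section{Summary and concluding remarks}

We have determined when general coordinate invariance protects a Higgs field taken from the metric. A protected mode must be a coordinate transformation on the universal cover. Under the null energy condition, the protected modes are exactly the radions and Wilson lines (\ref{modes}). Thus $S^2$ has no protected mode, $S^2\times S^1$ has a singlet and a triplet, and a doublet requires at least ten space-time dimensions. We have also extended the finite mass of \cite{HLM} from a neutral scalar with a tadpole to a doublet which breaks $SU(2)\times U(1)$ at a stable minimum.

Several limitations should be stated.

First, the criterion concerns unwarped spaces without branes or singularities, and protection by general coordinate invariance alone. Supersymmetry can protect other modes. The absence of a local Higgs potential holds for operators of every order, but our finite mass is a one-loop result. At higher orders bulk counterterms can enter through subdiagrams, as they do in gauge theory \cite{HSY}.

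Secondly, the model is not realistic. It has no colour and no chiral fermions, and it has an additional massless photon. It inherits the relation $m_Z=2m_W$ of minimal $SU(3)$ models. The stabilizing sector proves existence but uses many fields, and we have not studied tunnelling out of the vacuum.

Finally, we have not explained the observed ratio of the weak scale to the Planck scale. The loop expansion parameter of the 11D theory is $G_{11}/r^9\sim g_2^2(\ell/r)^3$. By (\ref{coupling}), a realistic $g_2$ puts $r$ near the Planck length, and perturbative control then prevents $\ell/r$ from being as large as the observed hierarchy requires. A related tension was noticed in \cite{HLM}, where a simply connected extra space was suggested as a way out. Statement (A) shows that general coordinate invariance gives no protection on such a space. Whether warping or branes can remove the tension remains open.

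\end{document}
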